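\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cnst}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ed}{ED}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{A Simple Construction of Efficient Linear Codes Against Adversarial Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Con, Shpilka, and Tamo constructed linear codes over fields of size $\poly(1/\eps)$ that have rate $(1-4\delta)/8-\eps$ and are decodable in cubic time from a $\delta$ fraction of insertion-deletion (insdel) errors. We give a simpler proof of this theorem. We replace the $i$th symbol $x$ of a Hamming-metric codeword by $(x,\beta_ix,\beta_i^4x,\beta_i^6x)$, and decode by finding the nearest string made of such blocks. The analysis is one counting argument and the triangle inequality. It needs no buffers, no indexing theorem for synchronization strings, and no case analysis of the adversary. The only result quoted without proof is the standard one on algebraic geometry codes.

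The field size drops from $\Theta(\eps^{-4})$ to $O(\eps^{-2})$. The same decoder gives binary linear codes of rate $(1-24\delta)/240-\eps$ against insertions and deletions, where Con, Shpilka, and Tamo obtained rate $(1-54\delta)/1216$ with a decoder for deletions alone.
\end{abstract}

\section{Introduction}

A channel that inserts and deletes symbols leaves the receiver unsure of where each surviving symbol came from. The usual remedy is to attach a position label to every symbol, which turns insdel errors into ordinary errors and erasures. Haeupler and Shahrasbi \cite{HS17} showed that labels from a constant-size alphabet are enough.

Fixed labels are not available in a linear code, because a linear code contains the zero word. Linearity also has an unavoidable price: correcting one deletion forces rate at most $1/2$ \cite{AGFC07}, and correcting a $\delta$ fraction forces rate at most $(1-\delta)/2+o(1)$ \cite{CGHL21}. The latter is the \emph{half-Singleton bound}. Con, Shpilka, and Tamo \cite{CST22} gave explicit and efficient linear codes whose rate and error fraction are each within a factor of four of this bound. The purpose of this paper is to give a short and complete proof of their theorem.

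\subsection{Basic definitions and notation}

We write $[n]=\{1,\ldots,n\}$, take logarithms to base $2$, and identify vectors with strings. Concatenation is denoted by $\circ$, and $\wt(x)$ is the number of nonzero coordinates of $x$. A \emph{substring} consists of consecutive symbols.

\begin{defi}
A \emph{matching} of size $t$ between strings $u$ and $v$ is a sequence of pairs $(i_1,j_1),\ldots,(i_t,j_t)$, strictly increasing in both coordinates, with $u_{i_h}=v_{j_h}$ for all $h$. The pairs are called \emph{matches}. A \emph{self-matching} of $u$ is a matching between $u$ and itself with $i_h\neq j_h$ for all $h$.
\end{defi}

The \emph{edit distance} $\ed(u,v)$ is the least number of insertions and deletions that transform $u$ into $v$. It is a metric, and it equals the total number of symbols of $u$ and $v$ that a largest matching leaves unmatched. Consequently,
\begin{equation}\label{eq:split}
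\ed(u_1\circ\cdots\circ u_n,\,v)=\min_{v=v_1\circ\cdots\circ v_n}\ \sum_{i=1}^n\ed(u_i,v_i)
\end{equation}
for any strings $u_1,\ldots,u_n$ and $v$. A code of length $N$ \emph{corrects a $\delta$ fraction of insdel errors} if each codeword can be recovered from any string within edit distance $\delta N$ of it. A family of linear codes is \emph{explicit} if its generator matrices can be computed deterministically in time $\poly(N)$. As in \cite{CST22}, the parameters $\delta$, $\eps$ and $q$ are constants, and $N$ tends to infinity.

\subsection{Previous results}

The first explicit, asymptotically good linear insdel codes are due to Cheng, Guruswami, Haeupler, and Li \cite{CGHL21}. Their rate is a very small constant.

The construction of \cite{CST22} encodes a symbol $c_i$ of an algebraic geometry code (AG-code) as $(c_i,S_ic_i,0,0)$, where $S$ is a synchronization string. The decoder uses the zero buffers to cut the received word into pairs, and reads a label from the ratio of each pair. The proof examines the ways in which the adversary can destroy, merge or forge pairs. It then applies the indexing theorem of Haeupler and Shahrasbi \cite{HS17,HS21}, together with the explicit synchronization strings of \cite{CHLSW19}. A second construction, with two kinds of buffers and a much longer case analysis, gives binary codes.

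Later work improved the parameters at the two ends of the range. Gross, Con, and Yaakobi \cite{GCY25} refined the method of \cite{CST22} to reach rate $1/2-2\sqrt{\delta}-\eps$ for $\delta<1/16$. Cheng, Jin, Li, Wei, and Zheng \cite{CJLWZ23} removed the buffers by concatenating a Reed--Solomon code with a different inner code of logarithmic length at each position. They obtained efficient codes of rate $\Omega(\eps^4)$ for $\delta=1-\eps$, and binary codes of rate $1/2-\eps$ for $\delta=\Omega(\eps^3/\log(1/\eps))$. Neither paper gives the rate $(1-4\delta)/8-\eps$ for all $\delta<1/4$. Verma, Hollanti, and Tajeddine \cite{VHT26} showed that randomly punctured AG-codes approach the half-Singleton bound over constant-size fields, but these codes are not explicit.

\subsection{Our results}

We prove the main theorem of \cite{CST22}, with a smaller field.

\begin{thm}\label{thm:full}
Let $\eps\in(0,1)$ and $\delta\in(0,1/4)$, and let $q\geq 20000/\eps^2$ be an even power of a prime. There is an explicit family of linear codes over $\Fq$, of rate greater than $(1-4\delta)/8-\eps$, that can be decoded from a $\delta$ fraction of insdel errors in time $O(N^3)$, where $N$ is the block length.
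\end{thm}

Changing the blocks and keeping the decoder gives binary codes.

\begin{thm}\label{thm:bin}
Let $\eps\in(0,1)$ and $\delta\in(0,1/24)$. There is an explicit family of binary linear codes, of rate greater than $(1-24\delta)/240-\eps$, that can be decoded from a $\delta$ fraction of insdel errors in time $O(N^3)$.
\end{thm}

For $\delta<1/54$ and $\eps=1/1000$ this rate exceeds $1/1216$. Hence Theorem~\ref{thm:bin} contains the binary theorem of \cite{CST22}, and extends its efficient decoding to insertions. The remaining theorem of \cite{CST22} concerns codes that are linear only over a subfield. We do not need it, but we recover it for completeness in Section~\ref{sec:half}.

\subsection{Proof idea}

Write $\Phi(x)$ for the string obtained by encoding each coordinate of $x\in\Fq^n$ as a block. If $x$ is allowed to be an arbitrary vector, and not just a codeword, then dynamic programming finds the string $\Phi(z)$ nearest to the received word. By the triangle inequality, $\Phi(z)$ is close to the transmitted word $\Phi(c)$. From this point on the adversary plays no role. We only have to show that two vectors with close encodings agree on most of their nonzero coordinates.

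We choose the block $(x,\beta_ix,\beta_i^4x,\beta_i^6x)$ because the six differences of $\{0,1,4,6\}$ are distinct. For suitable $\beta_i$, any two symbols of a nonzero block then reveal both $\beta_i$ and $x$. So two different blocks can share at most one match. Since matches do not cross, there are at most as many linked pairs of blocks as there are blocks, which is two per position. Roughly speaking, where $c$ and $z$ disagree only two symbols out of four can be matched. Making this count exact gives the constants in Theorem~\ref{thm:full}.

Several ingredients are borrowed. Storing a label as a ratio, using an outer AG-code, and treating zeros as erasures all come from \cite{CST22}. Strings without large self-matchings come from \cite{HS17}. The closest earlier argument is the high-noise construction of \cite{CJLWZ23}. It already uses position-dependent inner codes without buffers, finds the nearest concatenation by dynamic programming, and bounds a matching block by block. That analysis loses constant factors, and it is followed by list decoding. What is new here is the four-symbol block and the count in Proposition~\ref{prop:count}, which is sharp enough for one call to a unique decoder to give the rate of \cite{CST22}.

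\subsection{Organization of the paper}

Section~\ref{sec:field} describes the decoder and proves Theorem~\ref{thm:full}. Section~\ref{sec:bin} proves Theorem~\ref{thm:bin}, and Section~\ref{sec:open} lists some open questions.

\section{Linear Insdel Codes over Finite Alphabets without Buffers}\label{sec:field}

Our outer code is the one used in \cite{CST22}.

\begin{thm}[AG-codes \cite{TVZ82,SV90,Kot96,SAKSD01}]\label{thm:ag}
Let $\eps,\Delta\in(0,1)$, and let $q\geq25/\eps^2$ be an even power of a prime. There is an explicit family of linear codes $\cC\subseteq\Fq^n$, with $n\to\infty$, of rate at least $1-\Delta-\eps$ and minimum Hamming distance greater than $\Delta n$. These codes can be decoded in time $O(n^3)$ from $s$ errors and $e$ erasures whenever $2s+e<\Delta n$.
\end{thm}

This is the usual statement with designed relative distance $\Delta+1/(\sqrt q-1)$. The loss in rate is $2/(\sqrt q-1)+o(1)$, which is less than $\eps$.

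We also need a string of labels. The next lemma is known \cite{HS17,CHLSW19}. We include a short proof, by a greedy search over pieces of logarithmic length in the style of \cite{SZ99}.

\begin{lemma}\label{lem:labels}
Let $\eps\in(0,1)$, $K=\lceil4/\eps\rceil$ and $L=18K^2$. For every large enough $n$, one can construct in time $\poly(n)$ a string $S\in\{0,\ldots,L-1\}^n$ whose self-matchings all have size at most $\eps n$.
\end{lemma}

\begin{proof}
Put $t=\lceil\log n\rceil+1$, $m=Kt$ and $b=\lceil n/m\rceil$. We choose pieces $w_1,\ldots,w_b\in\{0,\ldots,L-1\}^m$ in turn, so that each has no self-matching of size $t$ and no matching of size $t$ with an earlier piece.

For a uniformly random new piece, a fixed candidate for such a matching is valid with probability $L^{-t}$. For a self-matching, this is because the $h$th equality prescribes the symbol at position $\max(i_h,j_h)$ in terms of an earlier symbol, and these positions increase with $h$. A random piece therefore fails with probability at most
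\[
b\binom mt^2L^{-t}\leq n(3K)^{2t}L^{-t}=n2^{-t}<1 .
\]
So a good piece exists, and we find it by testing all $L^m=\poly(n)$ strings.

Let $S$ consist of the first $n$ symbols of $w_1\circ\cdots\circ w_b$. Along a self-matching of $S$, the pair of indices of the pieces containing $i_h$ and $j_h$ is nondecreasing in both coordinates. It thus takes fewer than $2b$ values, each fewer than $t$ times. The size of the self-matching is at most $2bt\leq 2n/K+2t\leq\eps n$.
\end{proof}

\subsection{The decoder}

Let $\varphi_1,\ldots,\varphi_n$ be injective maps from $\Fq$ to strings of a constant length $\ell$, and put $N=\ell n$. For $x,z\in\Fq^n$ define
\[
\Phi(x)=\varphi_1(x_1)\circ\cdots\circ\varphi_n(x_n),\qquad A(x,z)=\{i: x_i=z_i\neq0\},
\]
\[
D(x,z)=\wt(x)+\wt(z)-2|A(x,z)| .
\]
We call $\varphi_i(x_i)$ the $i$th \emph{block} of $\Phi(x)$. The quantity $D(x,z)$ counts the nonzero coordinates of each vector that the other vector does not share.

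\begin{alg}[Decoding $\Phi(\cC)$]\label{alg:dec}
The input is a string $y$.
\begin{enumerate}
\item If $\ed(\Phi(0),y)\leq\delta N$, return $0$.
\item Find $z\in\Fq^n$ that minimizes $\ed(\Phi(z),y)$.
\item Erase the zero coordinates of $z$, and return the output of the decoder of $\cC$.
\end{enumerate}
\end{alg}

\begin{prop}\label{prop:dec}
Let $\rho\in(0,1)$, and let $\cC$ be the code of Theorem~\ref{thm:ag} with $\Delta=(1+\rho)/2$. Suppose that for all $x,z\in\Fq^n$,
\begin{equation}\label{eq:hyp}
\ed(\Phi(x),\Phi(z))\leq2\delta N\quad\Longrightarrow\quad D(x,z)\leq\rho n .
\end{equation}
Then Algorithm~\ref{alg:dec} decodes $\Phi(\cC)$ from a $\delta$ fraction of insdel errors in time $O(n^3)$.
\end{prop}

\begin{proof}
Let $c\in\cC$ and $\ed(\Phi(c),y)\leq\delta N$. If $c=0$, Step 1 returns it. Otherwise $D(c,0)=\wt(c)>\Delta n>\rho n$. Then \eqref{eq:hyp} gives $\ed(\Phi(c),\Phi(0))>2\delta N$, so the algorithm proceeds to Step 2.

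By minimality, $\ed(\Phi(z),y)\leq\delta N$. The triangle inequality and \eqref{eq:hyp} give $D(c,z)\leq\rho n$. Step 3 faces $e=n-\wt(z)$ erasures and $s=\wt(z)-|A(c,z)|$ errors, and
\[
2s+e=n-\wt(c)+D(c,z)<(1-\Delta+\rho)n=\Delta n .
\]
Hence it returns $c$.

Step 2 is a standard dynamic program (see \cite{Wag74}). Let $T(i,j)$ be the least edit distance between $y_1\cdots y_j$ and a string of the form $\varphi_1(z_1)\circ\cdots\circ\varphi_i(z_i)$. Then $T(0,j)=j$, and by \eqref{eq:split},
\[
T(i,j)=\min_{a\in\Fq}\ \min_{0\leq j'\leq j}\ \bigl(T(i-1,j')+\ed(\varphi_i(a),\,y_{j'+1}\cdots y_j)\bigr).
\]
For fixed $i$ and $a$, we get the inner minimum for all $j$ by computing $\ell$ rows of the usual edit distance table, starting from the row $T(i-1,\cdot)$. Thus the table $T$, and a minimizer $z$, are found in time $O(q\ell n|y|)=O(n^2)$. Step 1 also takes time $O(n^2)$, and Step 3 takes time $O(n^3)$.
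\end{proof}

\subsection{Full linear insdel codes}

\begin{cnst}\label{cnst:full}
Let $S$ and $L$ be as in Lemma~\ref{lem:labels}, let $q>42L$, and let $\gamma$ generate $\Fq^*$. Put $\beta_i=\gamma^{7S_i+1}$ and
\[
\varphi_i(a)=(a,\ \beta_ia,\ \beta_i^4a,\ \beta_i^6a).
\]
\end{cnst}

We index the symbols of $\Phi(x)$ by pairs $(i,p)$ with $p\in P=\{0,1,4,6\}$, so that the symbol at $(i,p)$ is $\beta_i^px_i$. For $p<p'$ and $r<r'$ in $P$ we have
\begin{equation}\label{eq:ratio}
\beta_i^{\,p'-p}=\beta_j^{\,r'-r}\quad\Longrightarrow\quad S_i=S_j\ \text{ and }\ (p,p')=(r,r').
\end{equation}
Indeed, the exponents $(p'-p)(7S_i+1)$ and $(r'-r)(7S_j+1)$ are positive and smaller than $42L\leq q-1$, so they are equal as integers. Reducing modulo $7$ gives $p'-p=r'-r$, and hence $S_i=S_j$. Finally, each of $1,\ldots,6$ is a difference of two elements of $P$ in exactly one way.

\begin{prop}\label{prop:count}
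In Construction~\ref{cnst:full}, all $x,z\in\Fq^n$ satisfy
\[
D(x,z)\leq\tfrac12\ed(\Phi(x),\Phi(z))+4\eps n .
\]
\end{prop}

\begin{proof}
A largest matching between $\Phi(x)$ and $\Phi(z)$ misses $U=\frac12\ed(\Phi(x),\Phi(z))$ symbols of each string. Keep only the matches between nonzero symbols. There are at least $4\wt(x)-U$ of them, and also at least $4\wt(z)-U$. Next, discard every match from $(i,p)$ to $(j,p)$ with $i\neq j$ and $S_i=S_j$. For each $p$ these pairs $(i,j)$ form a self-matching of $S$, so at most $4\eps n$ matches are discarded. The remaining matching $M$ satisfies
\begin{equation}\label{eq:lower}
|M|\geq2\wt(x)+2\wt(z)-U-4\eps n .
\end{equation}

Split $M$ into nonempty \emph{groups}, where the group $(i,j)$ consists of the matches from block $i$ of $\Phi(x)$ to block $j$ of $\Phi(z)$. Suppose that this group contains two matches, say $\beta_i^px_i=\beta_j^rz_j$ and $\beta_i^{p'}x_i=\beta_j^{r'}z_j$ with $p<p'$ and $r<r'$. Dividing and applying \eqref{eq:ratio}, we get $S_i=S_j$ and $p=r$. These matches were not discarded, so $i=j$, and therefore $x_i=z_i$. Thus a group with more than one match has the form $(i,i)$ with $i\in A(x,z)$.

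We bound $|M|$ by handing out tokens. Each nonzero block of either string gives one token to the first group that uses it, if there is one. In addition, each group $(i,i)$ with $i\in A(x,z)$ receives two tokens. Every group ends up with at least as many tokens as matches:
\begin{itemize}
\item Every group $(i,j)$ is the first for one of its two blocks, and so has a token. Otherwise there would be groups $(i,j')$ and $(i',j)$ with $j'<j$ and $i'<i$, and these cross.
\item A group of two or three matches also receives the two additional tokens.
\item A group of four matches uses up both of its blocks. It receives a token from each of them, as well as the two additional tokens.
\end{itemize}
Hence $|M|\leq\wt(x)+\wt(z)+2|A(x,z)|$. Comparing with \eqref{eq:lower} gives $D(x,z)\leq U+4\eps n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Since $K<5/\eps$, we have $q>42L$, so Construction~\ref{cnst:full} applies. Put $\rho=4\delta+4\eps$. We may assume $\rho<1$, as otherwise the claimed bound on the rate is negative. Since $N=4n$, Proposition~\ref{prop:count} gives \eqref{eq:hyp}. By Proposition~\ref{prop:dec}, the code $\Phi(\cC)$ is decodable from a $\delta$ fraction of insdel errors in time $O(N^3)$. It is explicit and linear over $\Fq$, and its rate is at least
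\[
\frac14\left(\frac{1-\rho}{2}-\eps\right)=\frac{1-4\delta}{8}-\frac{3\eps}{4}.\qedhere
\]
\end{proof}

\begin{remark}
The same proof works for blocks of any length $\ell\geq3$. Take $P=\{2,4,\ldots,2^\ell\}$, $\beta_i=\gamma^{2^\ell S_i+1}$ and $q>4^\ell L$, and hand out $\ell-2$ additional tokens instead of two. This gives $(\ell-2)D(x,z)\leq\ed(\Phi(x),\Phi(z))+2\ell\eps n$, and hence rate at least $\frac1{2\ell}-\frac{\delta}{\ell-2}-2\eps$. The choice $\ell=3$ improves on Theorem~\ref{thm:full} for $\delta<1/12$, and large $\ell$ gives positive rate for every $\delta<1/2$.
\end{remark}

\subsection{Half-linear insdel codes}\label{sec:half}

Nothing else in the paper depends on this subsection. It is also shown in \cite{CST22} that for $\delta\in(0,1)$ and $q=\poly(1/\eps)$, there are explicit $\Fq$-linear codes over $\F_{q^2}$, of rate greater than $(1-\delta)/4-\eps$, with the same decoding guarantee. Here we claim no simplification. We only observe that their code, with the repeated matching algorithm of \cite{HS17,HS21}, fits the argument above.

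Choose $q$ and the $\beta_i$ as before, but with $\eps^2$ in place of $\eps$. Let $\varphi_i(a)=(a,\beta_ia)$, viewed as a single symbol, and put $\rho=\delta+6\eps$, which we may assume is less than $1$. Step 1 of Algorithm~\ref{alg:dec} remains correct, because $\ed(\Phi(c),\Phi(0))=2\wt(c)>2\delta n$ for every nonzero $c\in\cC$.

Replace Step 2 by the following. Drop the received symbols whose first entry is zero, and label every other symbol $(u,v)$ by $v/u$. Then repeat $J=\lceil1/\eps\rceil$ times: find a largest matching between the remaining labels and $\beta_1\cdots\beta_n$, let each symbol $(u,v)$ that is matched to position $i$ cast the vote $u$ at $i$, and remove the matched symbols. Let $z_i$ be the vote at $i$ if exactly one was cast there, and $0$ otherwise.

Consider the nonzero transmitted symbols that were not deleted. In each round at most $\eps^2n$ of them vote away from their own position, by Lemma~\ref{lem:labels}. Those that never vote form a matching that was available in every round, so there are at most $|y|/J\leq2\eps n$ of them. Now position $i$ contributes to $D(c,z)$ at most the number of votes cast there by other symbols, plus one if $c_i\neq0$ and its own vote is missing. Each insertion or deletion accounts for at most one such unit, and each misplaced vote of a transmitted symbol for at most two. Therefore
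\[
D(c,z)\leq\delta n+2J\eps^2n+2\eps n\leq\rho n ,
\]
and Step 3 succeeds as in Proposition~\ref{prop:dec}. The rate is at least $(1-\delta)/4-2\eps$, and rescaling $\eps$ gives the claim.

\section{Binary Linear Codes}\label{sec:bin}

To prove Theorem~\ref{thm:bin} we keep the outer code, the string $S$ and Algorithm~\ref{alg:dec}. We only need binary blocks that satisfy \eqref{eq:hyp}.

\subsection{The inner code}

The following property is a constant-size version of the local property used in \cite{CJLWZ23}. As in \cite{CGHL21,CST22}, it is established by a union bound over random linear maps.

\begin{prop}\label{prop:inner}
Let $\Lambda$ be a finite set, let $k$ be large enough, and put $r=20k$ and $\ell=6r$. There are linear maps $G_\lambda:\F_2^k\to\F_2^\ell$, for $\lambda\in\Lambda$, with the following property. If $a\neq0$, the labels $\lambda_1,\lambda_2,\lambda_3$ are distinct, and $G_\lambda a$ is within edit distance $r$ of a substring of
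\[
v=G_{\lambda_1}a_1\circ G_{\lambda_2}a_2\circ G_{\lambda_3}a_3 ,
\]
then $(\lambda,a)=(\lambda_h,a_h)$ for some $h$.
\end{prop}

\begin{proof}
Choose the maps independently and uniformly at random. Fix labels and vectors as above, with $(\lambda,a)\neq(\lambda_h,a_h)$ for all $h$. At most one $\lambda_h$ equals $\lambda$, and in that case $a$ lies outside the span $\{0,a_h\}$ of $a_h$. Hence $G_\lambda a$ is uniformly distributed, even after conditioning on $v$.

A string of length $\ell$ within distance $r$ of a substring of $v$ is determined by a starting point in $v$ and a list of instructions. Each instruction is ``copy a bit'', ``skip a bit'', ``write $0$'' or ``write $1$''. At most $r$ instructions are not copies, so the list has length at most $7r$. We pad it to length $7r$ with dummy copies. The number of lists is at most
\[
\sum_{j\leq r}\binom{7r}{j}3^j\leq18^r\sum_{j}\binom{7r}{j}6^{-j}=\bigl(18\cdot(7/6)^7\bigr)^r<53^r .
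\]
Since $2^\ell=64^r$ and $(53/64)^4<1/2$, the property fails for the fixed data with probability at most $(3\ell+1)2^{-r/4}=(360k+1)2^{-5k}$. There are at most $|\Lambda|^42^{4k}$ choices of data, so for large $k$ the total failure probability is less than $1$.
\end{proof}

Since $k$ will be a constant, the maps can be found by exhaustive search. We will have $|\Lambda|\geq3$, and then taking $a_1=a_2=a_3=0$ shows that each $G_\lambda$ is injective. Padding with zero blocks shows that the property also holds when $v$ has only one or two blocks.

\subsection{Construction of our code}

\begin{cnst}\label{cnst:bin}
Let $S$ and $L$ be as in Lemma~\ref{lem:labels}, and let $\Lambda=\{0,\ldots,L-1\}\times\{0,1,2\}$. Fix an even $k$ that is large enough for Proposition~\ref{prop:inner} and satisfies $q:=2^k\geq25/\eps^2$. Identify $\Fq$ with $\F_2^k$ as a vector space over $\F_2$, and put
\[
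\varphi_i=G_{(S_i,\ i\bmod3)} .
\]
\end{cnst}

The second part of the label ensures that any three consecutive blocks have distinct labels.

\subsection{Analysis}

\begin{prop}\label{prop:bincount}
In Construction~\ref{cnst:bin}, all $x,z\in\Fq^n$ satisfy
\[
D(x,z)\leq\tfrac2r\ed(\Phi(x),\Phi(z))+6\eps n .
\]
\end{prop}

\begin{proof}
Let $E=\ed(\Phi(x),\Phi(z))$. By symmetry, it suffices to show that at most $E/r+3\eps n$ indices $i$ have $x_i\notin\{0,z_i\}$. Using \eqref{eq:split}, write $\Phi(z)=v_1\circ\cdots\circ v_n$ with $\sum_i\ed(\varphi_i(x_i),v_i)=E$. At most $E/r$ terms of this sum exceed $r$. Let $I$ be the set of indices $i$ with $x_i\notin\{0,z_i\}$ whose term is at most $r$. We show that $|I|\leq3\eps n$.

For $i\in I$ we have $5r\leq|v_i|\leq7r$, while blocks have length $6r$. So $v_i$ meets at most three blocks of $\Phi(z)$, and each block meets at most three such $v_i$. By Proposition~\ref{prop:inner}, $v_i$ meets a block $j(i)$ with $S_{j(i)}=S_i$ and $z_{j(i)}=x_i$. In particular $j(i)\neq i$. The map $i\mapsto j(i)$ is nondecreasing and takes each value at most three times. Keeping one $i$ for each value gives a self-matching of $S$ of size at least $|I|/3$, so $|I|\leq3\eps n$.
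\end{proof}

\subsection{Proof of Theorem~\ref{thm:bin}}

Put $\rho=24\delta+6\eps$. As before, we may assume $\rho<1$. Since $N=6rn$, Proposition~\ref{prop:bincount} gives \eqref{eq:hyp}. By Proposition~\ref{prop:dec}, the code $\Phi(\cC)$ is decodable from a $\delta$ fraction of insdel errors in time $O(N^3)$. It is explicit and linear over $\F_2$, and its rate is at least
\[
\frac k\ell\left(\frac{1-\rho}2-\eps\right)=\frac{1-24\delta}{240}-\frac{\eps}{30}.
\]
This proves the theorem.\qed

\section{Open questions}\label{sec:open}

The central problem raised in \cite{CGHL21,CST22} is untouched by our argument: find explicit and efficiently decodable linear codes over small fields that approach the half-Singleton bound. Our decoder has two visible losses. Erasing the zeros of $z$ halves the rate of the outer code, and keeping only one nearest string $\Phi(z)$ confines the analysis to $\delta<1/2$. It would be interesting to know whether either loss can be avoided by an equally short argument.

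\end{document}
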